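\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{Local generating sets for quantum gates under arbitrary compact symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gates on two qudits generate every unitary on $n$ qudits, but this can fail when all gates must commute with a global symmetry $G\le\U(d)$. The group generated by the symmetric gates of arity $k$ is known for Abelian $G$ and for $\SU(d)$ in its defining representation. We determine it for every compact group, every representation and every $k\ge3$: the gates perform arbitrary special unitaries, independently, on all their inequivalent irreducible subspaces. We deduce that every symmetry has a fixed arity at which, for all $n$, every symmetric unitary is obtained up to relative phases between charge sectors. Two ancilla qudits supply the missing phases. Without ancillas, a fixed arity gives all symmetric unitaries if and only if $G$ is finite modulo scalars and has no element of trace zero. We also treat arity two when $n>d^2$. There the only further obstruction, for any symmetry, is the free-fermion one already seen for $\SU(d)$.
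\end{abstract}

\begin{keyword}
quantum gates \sep symmetric circuits \sep universal gates \sep semi-universality \sep conservation laws
\end{keyword}

\end{frontmatter}

\section{Introduction}

The universality of two-qubit gates was established in the 1990s \cite{div}. Recently, Marvian \cite{mar22} showed that it does not survive a continuous symmetry: symmetric gates of a fixed arity never generate all symmetric unitaries, because they cannot produce all relative phases between charge sectors. He called a gate set \emph{semi-universal} if nothing but these phases is missing, and asked which unitaries the symmetric gates of arity $k$ generate \cite{mar24}.

In this article, we answer that question for every compact group and every $k\ge3$. Abelian groups were settled in \cite{mar24}, where gates of arity $k\ge2$ are shown to be semi-universal as soon as they have no conserved observables beyond those of the symmetry. For $\SU(2)$ on qubits, arity two is semi-universal \cite{mlh22}. For $\SU(d)$ with $d\ge3$ it is not, although there are no extra conserved observables. Some sectors then carry only a proper irreducible subgroup, such as an orthogonal or symplectic one, and the action on one sector can determine the action on another \cite{marin,mlh21}. These are the constraints of types III and IV in \cite{mar24}. Semi-universality for $\SU(d)$ was obtained at arity four in \cite{zheng}, and at arity three by Hulse, Liu and Marvian \cite{hlm}. For general groups, \cite{hlm} and \cite{lpm} give criteria that must be verified for each system. To our knowledge, it was open whether every symmetry admits any fixed semi-universal arity. Semi-universality is a hypothesis in the general theory of designs formed by symmetric random circuits \cite{lhm,mssy}.

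We prove that constraints of types III and IV never occur for $k\ge3$ (Theorem~\ref{thm:main}), and that every symmetry has a semi-universal arity independent of the number of qudits (Theorem~\ref{thm:finite}). For a finite group, arity $\max(3,|G|)$ is enough; the bound $|G|$ was proved for Abelian groups in \cite{mar24}. For $k=2$ and more than $d^2$ qudits, we find all the exceptional sectors (Theorem~\ref{thm:two}).

In \cite{hlm}, three ancilla qudits are used to obtain all $\SU(d)$-symmetric unitaries. We show that two are enough for every symmetry (Theorem~\ref{thm:ancilla}). This is the best general bound, since $\SU(2)$ needs two \cite{mlh22}. We also determine which symmetries need no ancilla, and for which a borrowed qudit suffices (Theorem~\ref{thm:universal}).

Our method comes from the work of Boykett, Kari and Salo \cite{bks} on classical reversible gates. They show that, under any conservation law with values in a commutative monoid, the gates that are even on every weight class are finitely generated. They merge two controls by a commutator, obtain alternating groups from connected families of $3$-cycles, and bound the arity by a finite presentation of the monoid. We follow this plan, with determinant one in the role of evenness. The difficulty is that a non-Abelian symmetry need not allow a gate to be controlled by the value of a wire, and its sectors have no basis of words. We therefore need a form of the commutator argument that mentions neither.

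After fixing terminology, we prove a merging lemma, which turns commutators into products whenever three orthogonal projections are available. From it we derive a connectivity theorem for arbitrary families of matrix algebras. We then apply this theorem to symmetric gates, and finish with the negative results and some concrete generating families.

\section{Background}

All Hilbert spaces are complex and finite-dimensional. An \emph{algebra} on $H$ is a subspace of $\End(H)$ closed under products and adjoints. It is \emph{unital} if it contains the identity of $H$. For subspaces $X,Y$, we write $XY$ and $[X,Y]$ for the spans of the products and of the commutators.

An algebra $B$ is a direct sum of \emph{blocks} $z_MB\cong\End(M)$. Here $M$ runs over the inequivalent simple $B$-modules, which we call \emph{sectors}, and the $z_M$ are the minimal central projections. Each sector can be realized as an irreducible subspace of $H$, and $\tr_M$ is the trace on it. We regard $\spl(M)$ as the traceless part of $z_MB$, so that it acts as zero on the other sectors. Thus $[B,B]=\bigoplus_M\spl(M)$.

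Fix $V=\C^d$ with $d\ge2$, and a closed subgroup $G\le\U(V)$. This covers any representation of a compact group, since only its image matters. Let $\bar G$ be $G$ modulo its scalar matrices. The tensor factors of $V^{\otimes n}$ are \emph{wires}, indexed by $[n]=\{1,\dots,n\}$. Put
\[
\A_n=\{x\in\End(V^{\otimes n}) \mid xg^{\otimes n}=g^{\otimes n}x\text{ for all }g\in G\}.
\]
The unitaries in $\A_n$ are the \emph{symmetric gates} of arity $n$. For $S\subseteq[n]$, let $\A(S)\subseteq\A_n$ be the copy of $\A_{|S|}$ acting on the wires in $S$. Each $\alpha\in S_n$ gives a \emph{wire permutation} $\pi_\alpha\in\A_n$, and $\pi_\alpha\A(S)\pi_\alpha^{-1}=\A(\alpha S)$. We write $s_{ab}$ for the swap of wires $a$ and $b$.

For $2\le k\le n$, the algebras $\A(S)$ with $|S|=k$ generate an algebra $B_{n,k}$ and a complex Lie algebra $L_{n,k}\subseteq B_{n,k}$. Note that $B_{n,k}$ contains all wire permutations. The unitaries in these $\A(S)$ generate a group $\Gamma_{n,k}$. It is a compact connected Lie group, whose Lie algebra is the skew-Hermitian part of $L_{n,k}$ \cite{mar22}. So a Hermitian $x$ lies in $L_{n,k}$ if and only if $e^{itx}\in\Gamma_{n,k}$ for all $t\in\R$.

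Arity $k$ is \emph{universal} on $n$ wires if $L_{n,k}=\A_n$, and \emph{semi-universal} if $L_{n,k}\supseteq[\A_n,\A_n]$. The latter says that $\Gamma_{n,k}$ contains every symmetric gate with determinant one on each sector of $\A_n$. There are \emph{no extra conserved observables} if every operator commuting with $\Gamma_{n,k}$ commutes with $\A_n$. By the double commutant theorem, this means $B_{n,k}=\A_n$.

\section{Merging Lemma}

In \cite{bks}, a gate with two controls is written as the commutator of two gates with one control each. With $3\times3$ matrix units, the corresponding identity is
\[
[e_{12}\otimes a,\;e_{23}\otimes b]=e_{13}\otimes ab .
\]
Such identities go back to Barrington \cite{bar} and Ben-Or and Cleve \cite{boc} in circuit complexity. They underlie the theory of root-graded Lie algebras \cite{bm}, and are used in \cite{kkj} with a fully controllable ancilla as the first factor. The version below requires no tensor factorization and no matrix units.

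\begin{lemma}[Merging Lemma]\label{lem:merge}
Let $L\subseteq\End(H)$ be a complex Lie algebra closed under adjoints. Suppose it contains pairwise orthogonal projections $p_1,p_2,p_3$ with sum $1$. Then there is an algebra $R$, generated by nilpotent elements of $L$ and not necessarily unital, such that
\begin{enumerate}
\item[(i)] $[L,R]\subseteq R$,
\item[(ii)] $[R,R]\subseteq L$, and
\item[(iii)] $RM\ne0$ for every irreducible $L$-invariant subspace $M$ on which none of the $p_i$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $\{i,j,l\}=\{1,2,3\}$. The map $x\mapsto[p_2+3p_3,x]$ preserves $L$. It has six distinct nonzero eigenvalues on the six spaces $p_i\End(H)p_j$, and it vanishes on the diagonal ones. Hence
\[
L=L_0\oplus\bigoplus_{i\ne j}L_{ij},\qquad L_{ij}=p_iLp_j,
\]
where $L_0$ commutes with all three projections. We have $L_{ij}^*=L_{ji}$ and $[L_0,L_{ij}]\subseteq L_{ij}$. If $x\in L_{il}$ and $y\in L_{lj}$, then $yx=0$, so $xy=[x,y]$. Therefore
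\[
Y_{ij}:=L_{il}L_{lj}\subseteq L_{ij}.
\]

Let $Z_{ij}$ be the orthogonal complement of $Y_{ij}$ in $L_{ij}$ for the inner product $\tr(x^*y)$. Then $Y_{ij}^*=Y_{ji}$ and $Z_{ij}^*=Z_{ji}$. For $x\in Z_{ij}$ and $y\in L_{jl}$ we have $(xy)y^*\in L_{il}L_{lj}=Y_{ij}$, so $\|xy\|^2=\tr(x^*xyy^*)=0$. This and its adjoint give
\[
Z_{ij}L_{jl}=0,\qquad L_{li}Z_{ij}=0.
\]
It follows that
\begin{equation}\label{eq:Y}
Y_{ij}=Y_{il}Y_{lj},
\end{equation}
and that $Z_{ij}Y_{ji}=Z_{ij}L_{jl}L_{li}=0$. So the spaces $Y=\sum Y_{ij}$ and $Z=\sum Z_{ij}$ satisfy $ZY=0$, and by taking adjoints $YZ=0$. Let $R$ be the algebra generated by $Y$. The elements of each $Y_{ij}$ have square zero.

(i) We have $L=L_0+Y+Z$, with $[L_0,Y]\subseteq Y$, $Y\subseteq R$ and $[Z,Y]=0$. Thus $[L,Y]\subseteq R$, and the Leibniz rule gives the claim.

(ii) By \eqref{eq:Y},
\[
Y_{ij}Y_{ji}Y_{il}=Y_{ij}Y_{jl}=Y_{il},\qquad
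Y_{ij}Y_{ji}Y_{ij}=(Y_{ij}Y_{ji}Y_{il})Y_{lj}=Y_{ij}.
\]
So $D=\sum Y_{ij}Y_{ji}$ satisfies $DY\subseteq Y$, and by taking adjoints $YD\subseteq Y$. Since $YY\subseteq Y+D$, we get $R=Y+D$ and $[Y,R]\subseteq[Y,Y]+Y\subseteq L$. The identity $[ab,c]=[a,bc]+[b,ca]$ shows that $[D,R]\subseteq[Y,R]$.

(iii) Suppose $YM=0$, and let $W=(L_{12}+L_{21})M$. This space is invariant under $L_0$, $L_{12}$ and $L_{21}$. It is killed by $L_{13}$ and $L_{23}$, since $p_3W=0$. It is also killed by $L_{31}$ and $L_{32}$, since $L_{31}L_{12}=Y_{32}$ and $L_{32}L_{21}=Y_{31}$. So $W$ is $L$-invariant. As $p_3M\neq0$, we have $W\ne M$, and hence $W=0$. The same holds for the other two pairs of indices, so all $L_{ij}$ vanish on $M$. But then $p_1M$ is a proper nonzero invariant subspace, a contradiction.
\qed
\end{proof}

\section{Some theory of matrix algebras}

In this section, we prove that a connected family of algebras generates a whole special linear Lie algebra, provided that one member has an element with three eigenvalues. This takes the place of the lemma on connected families of $3$-cycles in \cite{bks}. No symmetry group is involved.

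\begin{lemma}\label{lem:side}
An algebra contained in $\End(H_1)\otimes1+1\otimes\End(H_2)$ is contained in one of the two summands.
\end{lemma}

\begin{proof}
Write an element as $x=c+a\otimes1+1\otimes b$, with $c$ scalar and $a,b$ traceless. The component of $x^2$ in $\spl(H_1)\otimes\spl(H_2)$ is $2a\otimes b$, so $a=0$ or $b=0$. Thus every element lies in one of the summands, and a vector space is not a union of two proper subspaces.
\qed
\end{proof}

\noindent{\bf The graph of a sector}.
Let $C_1,\dots,C_m$ be unital algebras on $H$. Let $B$ be the algebra and $L$ the Lie algebra that they generate. The \emph{graph} of a sector $M$ of $B$ has vertices $1,\dots,m$. Distinct vertices $i,j$ are adjacent if the actions of $C_i$ and $C_j$ on $M$ do not commute.

\begin{theorem}\label{thm:connected}
Suppose that the graph of $M$ is connected, and that some $C_i$ contains a Hermitian element with at least three distinct eigenvalues on $M$. Then $\spl(M)\subseteq L$.
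\end{theorem}

Recall that $\spl(M)$ vanishes on the other sectors, so the conclusion includes independence from all of them.

\begin{proof}
Group the spectral projections of the given element into $p_1,p_2,p_3\in C_i$, with sum $1$ and each nonzero on $M$. Let $R\subseteq B$ be the algebra of Lemma~\ref{lem:merge}. Since $L$ generates $B$, the space $M$ is irreducible under $L$. By (iii), some minimal central projection $z$ of $R$ has $zM\ne0$.

For $x\in L$, the map $\delta=[x,\cdot\,]$ is a derivation of $R$ by (i). From $\delta(z)=\delta(z^2)=2z\delta(z)$ we get $z\delta(z)=0$, and then $\delta(z)=0$. So $z$ is central in $B$, and $M\subseteq zH$.

Write $zH=H_1\otimes H_2$ with $zR=\End(H_1)\otimes1$. Every derivation of $\End(H_1)$ is inner. Hence each element of $zL$ differs from an element of $zR$ by an operator commuting with $zR$, that is,
\[
zL\subseteq\End(H_1)\otimes1+1\otimes\End(H_2).
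\]
By Lemma~\ref{lem:side}, we can assign to each vertex $j$ a summand containing $zC_j$. Vertices with different summands are not adjacent. By connectedness, all vertices have the same summand, and it contains $zB$.

If it is the second summand, then $zR$ consists of scalars on $zH$. This is impossible, because $zR$ is nonzero and generated by nilpotent elements. So $zB=zR$. This algebra is simple, and is therefore the block of $M$. By (ii), $\spl(M)=[zR,zR]\subseteq L$.
\qed
\end{proof}

\section{Semi-universality}\label{sec:semi}

We apply Theorem~\ref{thm:connected} to the algebras $\A(S)$ with $|S|=k$. Write $B=B_{n,k}$ and $L=L_{n,k}$. In (a)--(c) we assume that $2\le k<n$, and that $n\ge5$ or $(n,k)=(4,3)$.

Let $N\trianglelefteq S_n$ be generated by the products of two disjoint transpositions. It is the Klein group if $n=4$, and $\Alt(n)$ if $n\ge5$. Under our assumption it is transitive on the $k$-subsets of $[n]$.

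\begin{definition}
A sector of $B$ is \emph{flat} if $N$ acts trivially on it. We write $z_0$ for the sum of the projections $z_M$ over all flat sectors.
\end{definition}

\noindent{\bf (a) Flat sectors}.
For $\alpha\in N$ we have $z_0\pi_\alpha=z_0$, so $z_0\A(\alpha S)=z_0\A(S)$. The algebras that generate $z_0B$ are thus all equal, and we have the following.

\begin{lemma}\label{lem:flat}
$z_0B=z_0\A([k])$.
\end{lemma}

\noindent{\bf (b) Connectedness}.
Let $M$ be a sector that is not flat, and let $S,T$ be $k$-sets with $|S\cap T|=k-1$. Pick $a\in S\setminus T$, $b\in S\cap T$ and $c\in T\setminus S$. If $s_{ab}\in\A(S)$ and $s_{bc}\in\A(T)$ commuted on $M$, then a $3$-cycle would act trivially. So would its normal closure $\Alt(n)\supseteq N$. Hence $S$ and $T$ are adjacent. Any two $k$-sets are joined by a sequence of such steps.

\begin{lemma}\label{lem:graph}
The graph of a non-flat sector is connected.
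\end{lemma}

\noindent{\bf (c) Three eigenvalues}.
Let $M$ again be non-flat, and put $c=\pi_{(1\,2\,3)}$. The generators of $N$ are conjugate in $S_n$, so the Klein group on $\{1,2,3,4\}$ acts non-trivially on $M$. Choose $v\ne0$ that transforms by a non-trivial character of this group. Conjugation by $c$ cycles the three non-trivial characters, so $v,cv,c^2v$ are linearly independent. Thus all three cube roots of unity are eigenvalues of $c$.

\begin{lemma}\label{lem:three}
On a non-flat sector, the Hermitian operator $i(c-c^{-1})\in\A([3])$ has the three eigenvalues $0,\pm\sqrt3$.
\end{lemma}

We can now describe the group generated by the gates of any arity $k\ge3$.

\begin{theorem}\label{thm:main}
For every $G$ and all $n\ge k\ge3$,
\[
L_{n,k}=[B_{n,k},B_{n,k}]+\A([k]).
\]
In particular, $\prod_M\SU(M)\subseteq\Gamma_{n,k}\subseteq\prod_M\U(M)$, where $M$ runs over the sectors of $B_{n,k}$.
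\end{theorem}

\begin{proof}
The case $n=k$ is trivial, so let $n>k$. By Lemmas~\ref{lem:graph} and \ref{lem:three}, Theorem~\ref{thm:connected} applies to every non-flat sector. Hence $(1-z_0)[B,B]\subseteq L$. By Lemma~\ref{lem:flat}, $z_0[B,B]$ is spanned by the elements
\begin{equation}\label{eq:flat}
z_0[x,y]=[x,y]-(1-z_0)[x,y],\qquad x,y\in\A([k]),
\end{equation}
and these lie in $L$. So $L$ contains $[B,B]+\A([k])$. Conversely, this space is a Lie algebra. It contains every $\A(S)$ with $|S|=k$, because $\pi_\alpha x\pi_\alpha^{-1}-x=[\pi_\alpha x,\pi_\alpha^{-1}]$.
\qed
\end{proof}

\begin{corollary}\label{cor:semi}
Let $n\ge k\ge3$. If the symmetric gates of arity $k$ have no extra conserved observables on $n$ wires, then they are semi-universal on $n$ wires.
\end{corollary}

For $G=\SU(d)$, the algebra $\A_n$ is spanned by wire permutations, and we recover the main theorem of \cite{hlm}. For $d\ge3$, the same group shows that three cannot be replaced by two \cite{mlh21}.

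\section{Generating sets of bounded arity}

\subsection{Without ancillas}

It remains to exclude extra conserved observables. Where \cite{bks} uses finite presentability of commutative monoids, we use three classical facts of invariant theory \cite{kp,weyl}. Let a compact group act linearly on a complex space $E$ of dimension $e$.
\begin{itemize}
\item (Hilbert) The ring of invariant polynomials on $E^e$ is finitely generated.
\item (Weyl) If it is generated in degrees at most $\beta$, then so is the ring of invariant polynomials on $E^n$, for every $n$.
\item (Noether) For a finite group, one can take $\beta$ to be its order.
\end{itemize}
We apply these to $\bar G$ acting on $E=\End(V)$ by conjugation, and put $\kappa=\max(3,\beta)$. To $x\in\A_n$ we associate
\[
f_x(X_1,\dots,X_n)=\tr\bigl(x\,(X_1\otimes\dots\otimes X_n)\bigr).
\]
The trace form is non-degenerate, so $x\mapsto f_x$ is a bijection onto the multilinear invariants on $E^n$. It takes tensor products to products of invariants in disjoint sets of variables.

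The multihomogeneous components of an invariant are invariant, so we may choose multihomogeneous generators of degree at most $\beta$. Write $f_x$ as a polynomial in them, and keep the terms of multidegree $(1,\dots,1)$. Each remaining term is a product of multilinear invariants in disjoint sets of at most $\beta$ variables. So $x$ is a linear combination of products of elements of algebras $\A(S)$ with $|S|\le\beta$. Together with Corollary~\ref{cor:semi}, this proves the next theorem.

\begin{theorem}\label{thm:finite}
For every $G$ there is $\kappa\ge3$ such that, for all $n\ge k\ge\kappa$, we have $B_{n,k}=\A_n$ and arity $k$ is semi-universal on $n$ wires. If $\bar G$ is finite, one can take $\kappa=\max(3,|\bar G|)$.
\end{theorem}

The unitary group of $\A_\kappa$ has a finitely generated dense subgroup. So a single finite set of symmetric gates approximates, for all $n\geq\kappa$, every symmetric gate of arity $n$ with determinant one on each sector.

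\subsection{With two ancillas}

As in \cite{mlh22}, we cancel the traces of a Hamiltonian on a subspace that the ancillas never enter. Lemma~\ref{lem:flat} handles the sectors in which there may be no room to do so.

\begin{theorem}\label{thm:ancilla}
Let $n\ge k\ge3$ and suppose $B_{n,k}=\A_n$, as holds when $k\ge\kappa$. For every unitary $u\in\A_n$ there is $\tilde u\in\Gamma_{n+2,k}$ such that
\[
\tilde u(\psi\otimes\eta)=(u\psi)\otimes\eta
\]
for all $\psi\in V^{\otimes n}$ and all antisymmetric $\eta\in V\otimes V$.
\end{theorem}

\begin{proof}
We work in $B=B_{n+2,k}$. It contains $\A([n])$ and the projections $q_\pm=(1\pm s_{n+1,n+2})/2$. Write $u\otimes1=e^{ih}$ with $h\in\A([n])$ Hermitian. By Lemma~\ref{lem:flat}, there is a Hermitian $y\in\A([k])$ with $z_0y=z_0h$. Then $w=(h-y)q_-$ is Hermitian and vanishes on the flat sectors.

On a non-flat sector $M$ we have $\tr_Mq_+>0$, since otherwise every transposition would act as $-1$. Put
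\[
x=y+w-\sum_{M\text{ non-flat}}\frac{\tr_Mw}{\tr_Mq_+}\,z_Mq_+ .
\]
Then $x$ is Hermitian and $x-y$ is traceless on every sector. So $x\in L_{n+2,k}$ by Theorem~\ref{thm:main}. Both $x$ and $h$ commute with $q_-$, and $xq_-=hq_-$. Hence $\tilde u=e^{ix}$ satisfies $\tilde uq_-=(u\otimes1)q_-$.
\qed
\end{proof}

The ancillas need not break the symmetry, as they may be prepared in the maximally mixed antisymmetric state.

\section{Non-universal symmetries}

We next decide when the relative phases are available without prepared ancillas. A gate $u$ is implemented with $m$ \emph{borrowed} wires if $u\otimes1^{\otimes m}$ is implemented. The role of the parity sequences of \cite{bks} is played by the charge vectors of \cite{mar22}, which we write as functions on $G$.

For $x\in\A_n$, let $\tau_x(g)=\tr(xg^{\otimes n})$, and let $F_n$ be the space of these functions. By Schur's lemma, $\tau_x=\sum_M\tr_M(x)\chi_M$, where $M$ runs over the sectors of $\A_n$ and the $\chi_M$ are distinct irreducible characters of $G$. So the kernel of $x\mapsto\tau_x$ is $[\A_n,\A_n]$. Adding an idle wire multiplies $\tau_x$ by $\chi(g)=\tr g$. With Theorems~\ref{thm:main} and \ref{thm:finite}, we obtain the following.

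\begin{lemma}\label{lem:trace}
Let $x\in\A_n$. If $x\in L_{n,k}$, then $\tau_x\in\chi^{n-k}F_k$. The converse holds when $k\ge\kappa$.
\end{lemma}

\begin{theorem}\label{thm:universal}
Some arity $k$ is universal on all $n\ge k$ wires if and only if $\bar G$ is finite and $\chi$ has no zero on $G$. Moreover:
\begin{enumerate}
\item[(i)] If $\bar G$ is finite, then some fixed arity implements all symmetric gates with one borrowed wire.
\item[(ii)] If $\bar G$ is infinite, then for every $k$ some symmetric gate cannot be implemented at arity $k$ with any number of borrowed wires.
\end{enumerate}
\end{theorem}

Without borrowed wires, (ii) is the no-go theorem of \cite{mar22}.

\begin{proof}
Let $\bar G$ be finite. Every $f\in F_n$ satisfies $f(\zeta g)=\zeta^nf(g)$ for scalars $\zeta\in G$, so $\dim F_n\le|\bar G|$. Let $F_n^\circ$ be the restriction of $F_n$ to the set where $\chi\ne0$. Multiplication by $\chi$ injects $F_n^\circ$ into $F_{n+1}^\circ$. The dimensions are bounded, so there is $k\ge\kappa$ with $F_n^\circ=\chi^{n-k}F_k^\circ$ for all $n\ge k$. Then $\chi F_n=\chi^{n+1-k}F_k$ on all of $G$, and Lemma~\ref{lem:trace} gives $\A_n\otimes1\subseteq L_{n+1,k}$. This proves (i). If $\chi$ has no zero, then already $F_n=\chi^{n-k}F_k$, and $L_{n,k}=\A_n$.

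Suppose that $\chi(g)=0$. For any $n>k$, every $x\in L_{n,k}$ has $\tau_x(g)=0$. The cyclic shift $x$ of all $n$ wires has $\tau_x(g)=\tr g^n$. This is nonzero for infinitely many $n$, because the powers of $g$ return arbitrarily close to $1$. So no fixed arity is universal.

It remains to prove (ii). If $\bar G$ is infinite, then $G$ contains a one-parameter group $g_t=e^{ita}$ with $a$ Hermitian and not scalar. If $a_0$ is the traceless part of $a$, then
\[
\rho(t):=\frac{\tr g_t^2}{(\tr g_t)^2}=\frac1d-\frac{\tr a_0^2}{d^2}\,t^2+O(t^3)
\]
is not constant near $0$. Let $r=\dim F_k$ and $n=\max(2r,k)$. For $0\le j\le r$, let $x_j\in\A_n$ be a product of $j$ disjoint swaps. The trace function of $x_j\otimes1^{\otimes m}$ takes the value $\chi(g_t)^{n+m}\rho(t)^j$ at $g_t$. For each $m$, these $r+1$ functions are linearly independent. By Lemma~\ref{lem:trace}, some $x_j\otimes1^{\otimes m}$ lies outside $L_{n+m,k}$.

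One index $j$ has this property for infinitely many $m$. It then has it for all $m$, since membership persists when an idle wire is added. For each $m$, the set of $t$ with $e^{itx_j}\otimes1^{\otimes m}\in\Gamma_{n+m,k}$ is therefore a proper closed subgroup of $\R$, and so is countable. For $t$ outside the union of these sets, $e^{itx_j}$ is the required gate.
\qed
\end{proof}

\noindent{\bf Example.}
Let $S_3$ permute the basis of $\C^3$. A $3$-cycle has trace zero, so no fixed arity is universal, but one borrowed wire repairs this. If we add a fourth, fixed basis vector, the traces become $4,2,1$, and some fixed arity is universal.

\section{Concrete generating families}

The constant from invariant theory is often far too large. It is known that $B_{n,2}=\A_n$ for all $n\ge2$ in the following cases:
\begin{itemize}
\item the orthogonal and compact symplectic groups in their defining representations \cite{brauer};
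\item $S_d$ acting by permutation matrices \cite{hr};
\item $\SU(2)$ in any irreducible representation, and $G_2$ in dimension seven \cite{lz}.
\end{itemize}
For all of these, arity three is semi-universal by Corollary~\ref{cor:semi}, and universal with two ancillas by Theorem~\ref{thm:ancilla}.

We now determine what happens at arity two. Let $n>d^2$, $B=B_{n,2}$ and $L=L_{n,2}$. By Schur--Weyl duality, each sector is, under wire permutations, a sum of Specht modules $S^\lambda$ with at most $d$ rows. The \emph{hook} $(n-r,1^r)$ gives the module $\Lambda^rQ$, where $Q$ is the reflection representation, of dimension $n-1$.

\begin{definition}
A non-flat sector $M$ is an \emph{exchange sector} if every $x\in\A_2$, placed on wires $1,2$, acts on $M$ as
\[
\phi_+(x)\,\frac{1+s_{12}}2+\phi_-(x)\,\frac{1-s_{12}}2
\]
for some scalars $\phi_\pm(x)$. The pair $\phi=(\phi_+,\phi_-)$ of homomorphisms $\A_2\to\C$ is its \emph{type}.
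\end{definition}

By conjugation, the same formula then holds on every pair of wires. So $M$ is a single Specht module $S^\lambda$, and it is determined by $\phi$ and $\lambda$. We call it \emph{free of degree $r$} if $\lambda=(n-r,1^r)$; here $1\le r\le d-1$. For $\SU(d)$, these are the free-fermion sectors of \cite{mlh21}.

We use Marin's theorem \cite[Th\'eor\`eme~A]{marin}. Let $\g\subseteq\C S_n$ be the Lie algebra generated by the transpositions. Then $\g'=[\g,\g]$ is semisimple. It is the direct sum of the following ideals, each of which vanishes on all Specht modules other than those named:
\begin{itemize}
\item one copy of $\spl(Q)$, acting naturally on the hooks $\Lambda^rQ$;
\item for each pair of distinct, mutually transposed non-hooks, an ideal acting on each of the two as the full special linear algebra;
\item for each self-transposed non-hook, an orthogonal or symplectic algebra acting on it.
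\end{itemize}

\begin{theorem}\label{thm:two}
For every $G$ and all $n>d^2$,
\[
[L_{n,2},L_{n,2}]=\bigoplus_{M\text{ not free}}\spl(M)\ \oplus\ \bigoplus_\phi\spl(Q).
\]
Here $M$ runs over sectors of $B_{n,2}$, and $\phi$ over the types of the free sectors. The summand for $\phi$ acts naturally on all free sectors of type $\phi$, and as zero elsewhere. In particular, $L_{n,2}\supseteq[B_{n,2},B_{n,2}]$ if and only if there is no free sector of degree at least two.
\end{theorem}

\begin{proof}
First let $M$ be neither flat nor an exchange sector. Suppose that no Hermitian element of $\A([2])$ has three eigenvalues on $M$. Then the image of $\A([2])$ is isomorphic to $\C$, $\C\oplus\C$ or $\End(\C^2)$. Since $s_{12}$ is not scalar on $M$, the first case is impossible, and the second would make $M$ an exchange sector. In the third case $s_{12}$ is conjugate to $-s_{12}$ on $M$, so $\tr_Ms_{12}=0$. However, by Frobenius's formula, the sum of all transpositions acts on $S^\lambda$ as the scalar
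\[
\frac12\sum_{i=1}^d\lambda_i^2-\frac12\sum_{i=1}^d(2i-1)\lambda_i\ \ge\ \frac12\Bigl(\frac{n^2}d-nd\Bigr)>0 .
\]
Here we used Cauchy--Schwarz on the first sum and Chebyshev's sum inequality on the second. So $\tr_Ms_{12}>0$, a contradiction. By Lemma~\ref{lem:graph} and Theorem~\ref{thm:connected}, $L$ contains the sum $I$ of the algebras $\spl(M)$ over all such sectors.

Next fix a type $\phi$, and let $z_\phi$ be the sum of the $z_M$ over the exchange sectors of this type. We isolate these sectors by merging two controls, one for $\phi_+$ and one for $\phi_-$. Let $e_\pm\in\A_2$ be the central projection of the one-dimensional block $\phi_\pm$, and let $e_\pm^{ab}$ be its copy on wires $a,b$. On an exchange sector of type $\psi$, the operator $\pm2e_\pm^{ab}$ acts as $s_{ab}\pm1$ if $\psi_\pm=\phi_\pm$, and as zero otherwise. On a flat sector it is scalar, by Lemma~\ref{lem:flat}.

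Write $w\in\g'$ as a linear combination of iterated brackets of two or more transpositions. Let $w_\pm\in[L,L]$ be obtained by substituting $\pm2e_\pm^{ab}$ for each $s_{ab}$. Then $w_\pm$ vanishes on the flat sectors. On an exchange sector of type $\psi$, it acts as $w$ if $\psi_\pm=\phi_\pm$, and as zero otherwise. Hence, for $w,w'\in\g'$,
\[
[w_+,w'_-]\in z_\phi[w,w']+I .
\]
Since $[\g',\g']=\g'$, we conclude that $z_\phi\g'\subseteq L$. Conversely, $z_\phi L\subseteq z_\phi(\C+\g)$, so $z_\phi[L,L]\subseteq z_\phi\g'$.

Thus $J=I\oplus\bigoplus_\phi z_\phi\g'$, with the sum over all types, satisfies $(1-z_0)[L,L]\subseteq J\subseteq L$. Now \eqref{eq:flat} gives $z_0[B,B]\subseteq L$, and so
\[
[L,L]\subseteq z_0[B,B]\oplus J\subseteq L .
\]
The middle term is semisimple, and therefore equals $[L,L]$.

Every partition that occurs has $\lambda_1\ge n/d>d$, so its transpose does not occur. By Marin's theorem, $z_\phi\g'$ is then the sum of $\spl(M)$ over the non-free sectors of type $\phi$, together with one copy of $\spl(Q)$ if this type has a free sector. This is the stated decomposition. The last claim holds because $\dim\Lambda^rQ>\dim Q$ for $2\le r\le d-1$.
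\qed
\end{proof}

As an application, we extend the semi-universality result of \cite{mlh22} from spin $1/2$ to every spin.

\begin{corollary}
For $\SU(2)$ in the representation of spin $j\geq 1/2$, arity two is semi-universal on $n>(2j+1)^2$ wires.
\end{corollary}

\begin{proof}
We have $B_{n,2}=\A_n$ by \cite{lz}, so it suffices to exclude free sectors of degree at least two. There are none if $d=2$, so let $j\ge1$. The sectors of total spin $nj$ and $nj-1$ have dimensions $1$ and $n-1$, which are too small.

Consider total spin $J\le nj-2$. The last $n-2$ wires carry every spin up to $(n-2)j$ that is congruent to $J$ modulo $1$. For $K\in\{2j,2j-1,2j-2\}$, these spins include $|J-K|$. By the Clebsch--Gordan rule, the first two wires can therefore have each of these three spins $K$ within the sector. So it is not an exchange sector.
\qed
\end{proof}

\section{Conclusion}

We have determined the group generated by the symmetric gates of any arity $k\ge3$, for every compact symmetry. Apart from relative phases, it is restricted only by conserved observables, and at a bounded arity these are just the observables of the symmetry. The classical picture of \cite{bks} thus has a close quantum counterpart. Determinant one replaces evenness, an element of trace zero plays the part of an even alphabet, and borrowed wires are not enough for a continuous symmetry.

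Theorem~\ref{thm:connected} uses neither a group nor wire permutations. It can therefore be applied to other conservation laws, such as gauge constraints or dipole conservation, once the graphs of their sectors are understood.

We have not classified arity two on $n\le d^2$ wires, where orthogonal and symplectic sectors do occur. Our proofs also give no useful bound on the number of gates. It would be valuable to have such bounds, and to find the least semi-universal arity for a general irreducible representation.

\begin{thebibliography}{99}

\bibitem{bar} Barrington, D.A.: Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$. J. Comput. System Sci. 38, 150--164 (1989)

\bibitem{boc} Ben-Or, M., Cleve, R.: Computing algebraic formulas using a constant number of registers. SIAM J. Comput. 21, 54--58 (1992)

\bibitem{bm} Berman, S., Moody, R.V.: Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy. Invent. Math. 108, 323--347 (1992)

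\bibitem{bks} Boykett, T., Kari, J., Salo, V.: Finite generating sets for reversible gate sets under general conservation laws. arXiv:1611.01523

\bibitem{brauer} Brauer, R.: On algebras which are connected with the semisimple continuous groups. Ann. of Math. 38, 857--872 (1937)

\bibitem{div} DiVincenzo, D.P.: Two-bit gates are universal for quantum computation. Phys. Rev. A 51, 1015--1022 (1995)

\bibitem{hr} Halverson, T., Ram, A.: Partition algebras. European J. Combin. 26, 869--921 (2005)

\bibitem{hlm} Hulse, A., Liu, H., Marvian, I.: A framework for semi-universality: semi-universality of 3-qudit $\SU(d)$-invariant gates. arXiv:2407.21249

\bibitem{kkj} Koutahi, A., Kananian, P., Jacobsen, H.-A.: Barren plateaus in quantum linear combinations: interference and Lie-algebraic control. arXiv:2610.38193

\bibitem{kp} Kraft, H., Procesi, C.: Classical Invariant Theory: A Primer. Lecture notes (1996)

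\bibitem{lpm} Lastres, M., Pollmann, F., Moudgalya, S.: Non-universality from conserved superoperators in unitary circuits. arXiv:2409.11407

\bibitem{lz} Lehrer, G.I., Zhang, R.B.: Strongly multiplicity free modules for Lie algebras and quantum groups. J. Algebra 306, 138--174 (2006)

\bibitem{lhm} Liu, H., Hulse, A., Marvian, I.: Unitary designs from random symmetric quantum circuits. arXiv:2408.14463

\bibitem{marin} Marin, I.: L'alg\`ebre de Lie des transpositions. J. Algebra 310, 742--774 (2007), arXiv:math/0502119

\bibitem{mar22} Marvian, I.: Restrictions on realizable unitary operations imposed by symmetry and locality. Nature Physics 18, 283--289 (2022)

\bibitem{mar24} Marvian, I.: Theory of quantum circuits with Abelian symmetries. arXiv:2302.12466

\bibitem{mlh21} Marvian, I., Liu, H., Hulse, A.: Qudit circuits with $\SU(d)$ symmetry: locality imposes additional conservation laws. arXiv:2105.12877

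\bibitem{mlh22} Marvian, I., Liu, H., Hulse, A.: Rotationally-invariant circuits: universality with the exchange interaction and two ancilla qubits. arXiv:2202.01963

\bibitem{mssy} Mitsuhashi, Y., Suzuki, R., Soejima, T., Yoshioka, N.: Unitary designs of symmetric local random circuits. Phys. Rev. Lett. 134, 180404 (2025)

\bibitem{weyl} Weyl, H.: The Classical Groups: Their Invariants and Representations. Princeton University Press (1939)

\bibitem{zheng} Zheng, H., Li, Z., Liu, J., Strelchuk, S., Kondor, R.: Speeding up learning quantum states through group equivariant convolutional quantum ans\"atze. arXiv:2112.07611

\end{thebibliography}

\end{document}
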